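# The frustration index of signed subcubic graphs: from 1/3 to 2/7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Wang proved that, with five exceptions, a signed 2-edge-connected simple subcubic graph on $n$ vertices has frustration index at most $n/3$. They conjectured the bound $3n/10$ for girth at least five. For $n\ge25$ we strengthen their theorem to the sharp bound $(2n+\omega)/7$, where $\omega\le n/3$ is a weighted packing number of explicit subgraphs on at most ten vertices. This determines all graphs on more than twelve vertices that attain $n/3$. We also prove the conjecture in a stronger form. With exactly four exceptions, a connected signed subcubic graph with no negative cycle of length at most four has frustration index at most $2n/7$. The constant $2/7$ is best possible.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A *signed graph* $G$ carries a signature $\sigma:E(G)\to\{\pm1\}$. The sign of a cycle is the product of the signs of its edges. *Switching* reverses the signs on an edge cut.

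A *colouring* is a map $\varphi:V(G)\to\{\pm1\}$. It *frustrates* the edge $uv$ if $\sigma(uv)\varphi(u)\varphi(v)=-1$, and *satisfies* it otherwise. The *frustration index* $F(G)$ is the least number of edges frustrated by a colouring. It is invariant under switching, and we identify signed graphs that are isomorphic after switching. Subdivisions are understood to preserve the signs of cycles. We write $n$ and $m$ for the numbers of vertices and edges.

### Previous results

Sivaraman [9] proved $F\le 3n/8$ for cubic graphs of girth at least four. He also showed that in a subcubic graph, $F$ equals the least number of vertices meeting all negative cycles. The best general bound is the following.

**Theorem (Chen, Li and Wang [5]).** *Every signed 2-edge-connected simple subcubic graph other than $\Gamma_1,\dots,\Gamma_5$ satisfies $F\le n/3$.*

Here $\Gamma_1$ is $K_4$ with all triangles negative, and $\Gamma_2$ is $\Gamma_1$ with one edge subdivided. The graphs $\Gamma_3,\Gamma_4,\Gamma_5$ are the three connected simple planar cubic graphs on eight vertices, signed so that all faces are negative. The last of these is the cube.

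Chen, Li and Wang [5] conjectured that $F\le 3n/10$ for all signed connected subcubic graphs of girth at least five. The following results give partial answers.

* Kelly and Liu [7] proved that, with finitely many exceptions, a 2-connected subcubic graph of girth at least five has a feedback vertex set of size at most $m/5$. This gives $F\le 3n/10$ for those graphs. Feedback vertex sets cannot give a smaller constant: a ring of copies of the Petersen graph minus an edge needs $3n/10$ vertices.
* Chen, Li and Wang [6] proved $F\le m/g$ for planar graphs of girth $g$.
* The all-negative signature corresponds to Max-Cut. For this signature, Bondy and Locke [2] proved $F\le m/5$ for triangle-free subcubic graphs. Zhu [13] proved that every 2-connected triangle-free subcubic graph, other than the Petersen graph and the dodecahedron, has an induced bipartite subgraph on at least $5n/7$ vertices, and that this is sharp. Equivalently, $F\le2n/7$ for these all-negative graphs.

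### New results

A *gadget* is one of the following signed graphs.

| gadget | vertices | $F$ | weight |
|---|---|---|---|
| a negative triangle | 3 | 1 | 1 |
| a six-vertex subdivision of $\Gamma_1$ | 6 | 2 | 2 |
| a ten-vertex subdivision of $\Gamma_3$, $\Gamma_4$ or $\Gamma_5$ | 10 | 3 | 1 |

Let $\omega(G)$ be the maximum total weight of a family of vertex-disjoint gadget subgraphs of $G$. Clearly $\omega(G)\le n/3$.

**Theorem 1.** *Every signed 2-edge-connected simple subcubic graph $G$ satisfies*
$$F(G)\le\max\Big\{\frac{2n+\omega(G)}7,\ \frac{n+4}4\Big\}.$$
*If $n\ge25$, then $F(G)\le(2n+\omega(G))/7$. For every rational $\alpha\in[0,1/3]$, infinitely many graphs with $\omega=\alpha n$ attain this bound.*

For such graphs $G$, three consequences are immediate.

1. If $n\ge9$, then $F\le n/3$, which is the bound of [5]. If $n\ge13$, equality holds if and only if $V(G)$ can be partitioned into negative triangles and six-vertex gadgets.
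2. If $n\ge17$ and $G$ contains neither of these two kinds of gadget, then $F\le3n/10$.
3. If $n\ge25$ and $G$ is 3-edge-connected with $t$ negative triangles, then $F\le(2n+t)/7$.

The next theorem allows bridges and short positive cycles, and it covers every order.

**Theorem 2.** *Let $G$ be a connected signed subcubic graph with no negative cycle of length at most four. Then*
$$F(G)\le \frac{2n}{7},$$
*unless $G$ is one of the following four signed graphs:*

* *the two signed Petersen graphs with $F=3$;*
* *the dodecahedron with all faces negative ($n=20$, $F=6$);*
* *the 24-vertex fullerene with all faces negative ($n=24$, $F=7$).*

*The bound is attained by infinitely many 2-connected cubic graphs of girth five.*

**Corollary 3.** *Every signed subcubic graph with no negative cycle of length at most four satisfies $F\le m/5\le 3n/10$. In particular, the conjecture of Chen, Li and Wang holds.*

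Thus the bounds of Zhu and of Bondy and Locke extend to arbitrary signatures.

Our main tool concerns the frustration-critical graphs of Cappello and Steffen [4]. We show that a connected critical subcubic graph of frustration index $k$ has cycle rank at least $2k-1$. For comparison, Wang [11] proved that an indecomposable critical *plane* graph has exactly $2k$ faces, and hence cycle rank $2k-1$. Our argument does not use planarity. It resembles the matching proof of Tarsi's lemma on minimally unsatisfiable formulas [1].

We use the theorem of [5] only for cubic graphs on four and eight vertices.

## 2. Preliminaries

Let $\beta(G)=m-n+(\text{number of components})$ be the cycle rank. Let $\delta(X)$ be the set of edges with exactly one end in $X$. A *$j$-vertex* is a vertex of degree $j$. A colouring is *optimal* if it frustrates exactly $F(G)$ edges. We use three elementary facts.

**(P1)** Colourings of the blocks of $G$ can be combined into a colouring of $G$ with the same frustrated edges, by reversing the colours on some blocks. So $F$ is additive over blocks, and bridges contribute nothing.

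**(P2)** A cycle has an odd number of frustrated edges if and only if it is negative. In particular, a plane graph with $2k$ faces, all bounded by negative cycles, has $F\ge k$.

**(P3)** In an optimal colouring, a vertex of degree at most three meets at most one frustrated edge.

A nonempty signed graph $G$ is *critical* if it has no isolated vertex and $F(G-e)<F(G)$ for every edge $e$. The latter condition says that every edge is frustrated by some optimal colouring.

Every $G$ with $F(G)>0$ has a critical subgraph with the same frustration index. By (P1), a critical graph is bridgeless, and every nonempty union of its blocks is critical. Suppressing a 2-vertex with distinct neighbours preserves both $F$ and criticality. Facts (P2) and (P3) give the following.

**(P4)** In a critical graph with at most one vertex of degree greater than three, parallel edges have opposite signs. In a critical subcubic graph, every triangle is negative.

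We also use Rado's theorem [8]. Let $(E_i)_{i\in I}$ be a finite family of sets in a matroid with rank function $\rho$. It has distinct representatives forming an independent set if and only if $\rho(\bigcup_{i\in I'}E_i)\ge|I'|$ for all $I'\subseteq I$.

## 3. The cycle rank of a critical graph

We will need to allow one vertex of large degree. A *rooted graph* is a signed graph with at most one designated vertex, the *root*, in which all other vertices have degree at most three. These other vertices are *ordinary*.

Let $J$ be a critical rooted graph. Take a component of the subgraph induced by its ordinary vertices, and add all edges of $J$ from that component to the root, if there are any. We call the result a *piece* of $J$. The pieces partition $E(J)$, and each is a union of blocks. So each piece is critical, and both $F$ and $\beta$ are additive over pieces.

**Lemma 4.** *Let $K$ be a critical rooted graph with one piece, and let $J$ be a proper critical subgraph with pieces $J_1,\dots,J_b$. Then $\beta(K)-\beta(J)\ge b+1$.*

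*Proof.* For $A\subseteq E(K)$, put $\rho(A)=\beta(K)-\beta(K-A)$. This is the rank function of the cographic matroid of $K$. Let $E_i$ be the set of edges of $E(K)\setminus E(J)$ that meet an ordinary vertex of $J_i$, and write $E_I=\bigcup_{i\in I}E_i$. It suffices to prove
$$\rho(E_I)\ge|I|+1\qquad\text{for every nonempty }I\subseteq\{1,\dots,b\}.\tag{1}$$

Each $E_i$ is nonempty, because $K$ has one piece and $J\ne K$. Since $K$ is bridgeless, $\rho(E_i)\ge1$.

Suppose that $I$ is a minimal nonempty set violating (1). Then $\rho(E_I)=|I|$, and the family $(E_i)_{i\in I}$ satisfies Rado's condition. So there are distinct edges $e_i\in E_i$, for $i\in I$, that form a basis $T$ of $E_I$. As $T$ spans $E_I$, every edge of $E_I\setminus T$ is a bridge of $K-T$. Consequently each $J_i$ with $i\in I$ is a union of blocks of $K-T$.

Let $v_i$ be an end of $e_i$ that is an ordinary vertex of $J_i$. The edges at $v_i$ are $e_i$ and two edges of $J_i$. The vertices $v_i$ are distinct. They are also pairwise nonadjacent in $K$, since an edge $v_iv_j$ would equal both $e_i$ and $e_j$.

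Each $J_i$ is critical, so it has an optimal colouring that frustrates an edge at $v_i$. By (P3), it frustrates exactly one of the two edges of $J_i$ at $v_i$. By (P1), some optimal colouring of $K-T$ has this property for all $i\in I$ simultaneously.

We may now reverse the colours of any of the $v_i$ without changing the number of frustrated edges in $K-T$. Choose these colours so that every $e_i$ is satisfied. This gives $F(K)\le F(K-T)$, contradicting criticality. ∎

**Theorem 5.** *A critical rooted graph $K$ with one piece satisfies $\beta(K)\ge2F(K)-1$.*

*Proof.* We use induction on $k=F(K)$. The case $k=1$ is clear. If $k\ge2$, delete an edge and take a critical subgraph $J$ with $F(J)=k-1$. Suppose that $J$ has $b$ pieces. Induction, applied to each piece, gives $\beta(J)\ge2(k-1)-b$. By Lemma 4, $\beta(K)\ge\beta(J)+b+1\ge2k-1$. ∎

Let $H$ be a connected critical subcubic graph with $F(H)=k$ and with $d$ vertices of degree two. Counting degrees and applying Theorem 5 with no root, we obtain
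$$|V(H)|=2\beta(H)-2+d\ \ge\ 4k-4+d.\tag{2}$$
Call $H$ *tight* if $\beta(H)=2k-1$. If $H$ is not tight, then
$$|V(H)|\ge4k-2+d.\tag{3}$$

**Lemma 6.** *Let $Z$ be a proper connected critical subgraph of a connected critical subcubic graph $H$. Then at least three vertices have degree two in $Z$ and degree three in $H$.*

*Proof.* Apply (1) with $K=H$, $J=Z$ and no root, to get $\rho(E_1)\ge2$. If there were at most two such vertices, then $E_1$ would consist of two edges, each with exactly one end in $Z$. It would be an edge cut, so $\rho(E_1)\le1$, a contradiction. ∎

**Lemma 7.** *Let $H$ be tight with $F(H)=k\le3$. If $k=1$, then $H$ is a negative cycle. If $k=2$, it is a subdivision of $\Gamma_1$. If $k=3$, it is a subdivision of $\Gamma_3$, $\Gamma_4$ or $\Gamma_5$.*

*Proof.* The case $k=1$ is clear. Otherwise, suppress all 2-vertices. The result is a 2-edge-connected critical cubic graph on $4k-4$ vertices. It is simple: by (P4), two parallel edges would form a critical subgraph on two vertices, contrary to Lemma 6. Since $k>(4k-4)/3$, the theorem of [5] identifies this graph. ∎

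## 4. Proof of Theorem 1

We may assume $F(G)>0$. Take a critical subgraph $J$ with $F(J)=F(G)$. For a component $H$ of $J$, let $k=F(H)$ and let $d$ be its number of 2-vertices.

Suppose that some component $H$ has $d\le1$. Then at most one edge of $G$ leaves $V(H)$. Since $G$ is 2-edge-connected, $H$ is spanning. Now (2) gives $F(G)=k\le(n+4)/4$.

Otherwise every component has $d\ge2$. If $H$ is not tight, then $7k-2|V(H)|<0$ by (3). If $H$ is tight, then
$$7k-2|V(H)|=8-k-2d.$$
The pair $(k,d)=(1,2)$ describes a 2-cycle, which is excluded. So this quantity is positive only for $(k,d)=(1,3),(2,2),(3,2)$, where it equals $1,2,1$ respectively. By Lemma 7, $H$ is then a gadget of exactly that weight. Summing over the components gives $7F(G)\le2n+\omega(G)$.

The statement for $n\ge25$ follows because $\lfloor(n+4)/4\rfloor\le2n/7$ in that range. The 24-vertex graph in Theorem 2 shows that this threshold cannot be lowered. Indeed, every gadget has a face of length at most four, so $\omega=0$ for graphs of girth five.

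**Sharpness.** Let $L$ be the all-negative graph formed by:

* the hexagons $u_1u_2u_3u_4u_5u_6$ and $u_1'u_3'xu_4'u_6'y$;
* the edges $u_iu_i'$ for $i\in\{1,3,4,6\}$;
* the paths $u_2zu_5$ and $xz'y$.

This is a plane graph of girth five with 14 vertices, eight pentagonal faces and two 2-vertices. So $\omega(L)=0$, and $F(L)\ge4$ by (P2).

Take $p$ copies of $L$ and $q$ six-vertex gadgets, where $p+q\ge6$. Join them in a ring by edges between their 2-vertices. The result is a 2-connected simple cubic graph with $n=14p+6q$.

Every cycle through a joining edge has length at least 12, so every gadget lies within one member of the ring. Hence $\omega=2q$, and
$$F\ge4p+2q=\frac{2n+\omega}{7}.$$
The ratio $\omega/n$ takes every rational value in $[0,1/3]$ infinitely often. When $q=0$ the graph has girth five, which also proves the sharpness claim in Theorem 2. ∎

## 5. Positive peripheral cycles in nonplanar graphs

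A cycle $C$ of $G$ is *peripheral* if it is induced and $G-V(C)$ is nonempty and connected. The faces of a 3-connected plane graph are peripheral [10].

A cubic graph on at least four vertices is *cyclically 4-edge-connected* if every cut with at least two vertices on each side has at least four edges. This agrees with the usual definition, because a set of $j$ vertices of degree three that induces a forest is left by at least $j+2$ edges. Such a graph is simple and 3-connected. It is triangle-free if it has at least six vertices.

The next proof adapts Tutte's maximal-bridge argument [10].

**Lemma 8.** *Let $G$ be a nonplanar cyclically 4-edge-connected signed cubic graph, and let $v\in V(G)$. Then $G$ has a positive peripheral cycle avoiding $v$.*

*Proof.* Consider pairs $(\Theta,B)$ of the following kind. The subgraph $\Theta$ is a union of three internally disjoint $a$–$b$ paths $P_1,P_2,P_3$. The graph $B$ is a component of $G-V(\Theta)$ with a neighbour in the interior of each $P_i$.

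By Kuratowski's theorem, $G$ contains a subdivision of $K_{3,3}$. Any such subdivision gives a pair in which $B$ contains a prescribed branch vertex. Among the pairs whose $B$ contains this vertex, choose one with $|V(B)|$ maximum. Call the vertices of $\Theta$ that have a neighbour in $B$ *feet*, and let $S$ be the set of feet. We write $P_i(p,q)$ for the part of $P_i$ strictly between $p$ and $q$.

Let $Q$ be a path that avoids $B$, has distinct ends $p,q$ on $\Theta$, and has no edge or internal vertex in $\Theta$. Since $G$ is cubic, $p,q\notin S\cup\{a,b\}$. We claim that $p$ and $q$ lie in the same component of $\Theta-S$.

First suppose that both lie on $P_1$. If $P_1(p,q)$ contains a foot, replace the $p$–$q$ subpath of $P_1$ by $Q$. Then $B$ absorbs $P_1(p,q)$ and $p$ becomes a foot, contradicting maximality.

Now suppose that $p\in P_1$ and $q\in P_2$. Assume that both $P_1(a,p)$ and $P_2(q,b)$ contain feet. Deleting $P_1(a,p)$ and adding $Q$ gives three internally disjoint $q$–$b$ paths. Their interiors contain $p$, $a$ and an old foot, respectively. All three of these vertices have neighbours in the connected graph induced by $B$ and $P_1(a,p)$. This contradicts maximality.

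By symmetry, $P_2(a,q)$ and $P_1(p,b)$ do not both contain feet either. Each of $P_1,P_2$ contains a foot. It follows that either $P_1(a,p)\cup P_2(a,q)$ or $P_1(p,b)\cup P_2(q,b)$ contains no foot. This proves the claim.

Let $D$ be a component of $G-V(B)-S$. Every edge leaving $D$ ends at a foot and belongs to $\Theta$. By the claim, $D$ contains exactly one component of $\Theta-S$, so at most three edges leave $D$. By cyclic 4-edge-connectivity, $D$ is a single vertex, which must be $a$ or $b$. Hence $G-V(\Theta)=B$, and every vertex of $\Theta$ other than $a,b$ is a foot. Therefore all three cycles of $\Theta$ are peripheral. The product of their signs is $+1$, so one of them is positive.

If $v\in B$, we are done. Otherwise $v\in\Theta$. Choose one foot on each $P_i$, including $v$ if it is a foot, and join the three by a subdivided claw through $B$. This gives a subdivision of $K_{3,3}$ with $v$ as a branch vertex. Repeat the argument with $v$ as the prescribed vertex. ∎

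## 6. Proof of Theorem 2

Zaslavsky [12] showed that exactly two signed Petersen graphs have $F=3$. The two planar graphs in the theorem have an even number of faces, so each has a unique switching class with all faces negative. Their frustration indices are at least 6 and 7 by (P2), and at most these values by Theorem 1. So all four listed graphs violate the bound.

Conversely, suppose that $F(G)>2|V(G)|/7$. Take a critical subgraph with the same frustration index. One of its components $H$ satisfies $7F(H)>2|V(H)|$. We show that $H$ is one of the four listed graphs. Since these are cubic and $G$ is connected, it follows that $G=H$.

From now on, put $k=F(H)$ and $n=|V(H)|$, and let $d$ be the number of 2-vertices of $H$. By (P4) and the hypothesis, $H$ is simple and triangle-free, and all its 4-cycles are positive.

For a positive induced cycle $C$, let $H/C$ be obtained by switching so that all edges of $C$ are positive and then contracting $C$ to a root $c$. Colourings of $H/C$ correspond to colourings of $H$ that are constant on $C$. Hence $F(H/C)\ge k$.

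### Step 1. If $H$ is not tight, it is a signed Petersen graph with $F=3$

By (3) and $7k>2n$, we have $k+2d\le3$. If $k=1$, then $n\le3$, which is impossible. So $d=0$, and $(k,n)$ is $(2,6)$ or $(3,10)$.

The only triangle-free simple cubic graph on six vertices is $K_{3,3}$. Its 4-cycles generate its cycle space, so it would have $F=0$. Thus $(k,n)=(3,10)$. If $H$ has no 4-cycle, it is the Petersen graph, as required.

Suppose that $C$ is a 4-cycle, and switch so that its edges are positive. The graph $R=H-V(C)$ has six vertices and seven edges. If $F(R)=0$, then colouring $R$ optimally and giving $C$ the better constant colour frustrates at most two edges. So $R$ has a negative cycle, of length five or six. This cycle has no chord, since a chord would create a triangle or a negative 4-cycle. It therefore has length five, and the sixth vertex of $R$ has two neighbours on it, at distance two.

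Thus $V(R)$ consists of a 4-cycle $C'$ and two adjacent vertices $x,y$. Each of $x,y$ has one neighbour on $C$ and one on $C'$. Exactly two edges join $C$ to $C'$. Switch so that the edges of $C'$ are also positive, and use colourings that are constant on each of $C$ and $C'$.

* If the two joining edges have the same sign, satisfy both. Then colour $x$ and $y$ in turn, frustrating at most one edge each time.
* If they have opposite signs, exactly one is frustrated in any case. Colour $C$, $x$ and $C'$ so that both edges from $x$ to $C\cup C'$ are satisfied. Then colour $y$, frustrating at most one more edge.

In both cases $F(H)\le2$, a contradiction.

**For the rest of the proof, $H$ is tight.** By (2) and $7k>2n$,
$$n=4k-4+d,\qquad k+2d\le7,\qquad n\le24-7d.\tag{4}$$
As before, $k\ge2$.

### Step 2. $H$ has girth at least five

Suppose that $C=v_1v_2v_3v_4$ is a 4-cycle, and switch so that its edges are positive. Consider an optimal colouring that is not constant on $C$. By (P2) and (P3), it frustrates two opposite edges of $C$, say $v_1v_2$ and $v_3v_4$, and no other edge meeting $C$. Reversing the colours of $v_2$ and $v_3$ satisfies these two edges and newly frustrates at most two others. The new colouring is optimal and constant on $C$, and every previously frustrated edge outside $C$ remains frustrated. Hence $H/C$ is critical and $F(H/C)=k$.

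Since $\beta(H/C)=2k-2$, Theorem 5 shows that $H/C$ has at least two pieces. Each piece contains at least two edges at $c$, and $c$ has degree at most four. So there are exactly two pieces $J_1,J_2$, and $c$ has degree two in each. Both pieces are subcubic, and both are tight because $\beta(J_1)+\beta(J_2)=2k-2$.

Let $k_i=F(J_i)$, and let $h_i$ count the 2-vertices of $J_i$ other than $c$. Then $k_1+k_2=k$ and $h_1+h_2=d$. By (4), some $i$ satisfies $k_i+2h_i\le3$.

If $k_i=1$, then $J_i$ is a negative cycle of length $h_i+1\le2$. Adding a shortest arc of $C$ gives a negative cycle of length at most four in $H$, a contradiction.

Otherwise $k_i\in\{2,3\}$ and $h_i=0$. By Lemma 7, $J_i$ is one of $\Gamma_1,\Gamma_3,\Gamma_4,\Gamma_5$ with one edge subdivided by $c$. Each of these four graphs has at least four negative faces of length at most four. One of these faces avoids the subdivided edge and so lies in $H$, again a contradiction.

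Thus $H$ has girth at least five. We will use the following consequence.

**(G)** A subgraph of $H$ on $p\le6$ vertices has at most $p$ edges. A subgraph on seven vertices has at most eight edges.

Indeed, a graph of girth at least five with two distinct cycles has at least seven vertices. From a graph with seven vertices and nine edges we could delete a vertex of degree at most two, contradicting the first statement.

### Step 3. $H$ has no positive peripheral cycle

Suppose that $C$ is a positive peripheral cycle, and put $R=H-V(C)$. Switch so that the edges of $C$ are positive.

**(a) A count valid for every such $C$.** Take a critical subgraph of $H/C$ with frustration index at least $k$, and let $J_1,\dots,J_b$ be its pieces. Let $X_i\subseteq V(R)$ be the set of ordinary vertices of $J_i$, and let $k_i=F(J_i)$. Define:

* $a_i$, the number of edges of $J_i$ at the root;
* $h_i$, the number of vertices of $X_i$ with degree two in $H$;
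* $r_i$, the number of vertices of $X_i$ with degree three in $H$ and degree two in $J_i$.

Put
$$s_i=|X_i|+a_i,\qquad g_i=4k_i-(s_i-h_i).$$

Distinct edges at the root correspond to distinct 3-vertices of $H$ on $C$. Hence $\sum s_i\le n$. Likewise, $\sum(s_i-h_i)$ is at most the number of 3-vertices of $H$, which is $4k-4$. Since $\sum k_i\ge k$,
$$\sum_i g_i\ge4.\tag{5}$$

We have $2|E(J_i)|=3|X_i|-h_i-r_i+a_i$. So Theorem 5, in the form $4k_i\le2\beta(J_i)+2$, gives
$$g_i\le\begin{cases}4-r_i&\text{if }a_i=0,\\ 2-r_i&\text{if }a_i>0.\end{cases}\tag{6}$$

If $a_i=0$, then $J_i$ is a proper connected critical subgraph of $H$, so $r_i\ge3$ by Lemma 6.

If $a_i>0$, then $r_i\ge1$. Otherwise $J_i$ contains every edge meeting $X_i$. As $R$ is connected, $J_i$ is then the only piece, and (5) contradicts (6).

Therefore $g_i\le1$ for all $i$. That is,
$$s_i\ge4k_i-1+h_i\ge3k_i.\tag{7}$$
By (5), **at least four pieces have $g_i=1$**. In particular $n\ge12$, so $d\le1$ by (4).

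**(b) The choice of $C$.** A *cherry* of $C$ is a vertex $w\notin V(C)$ with exactly two neighbours on $C$, such that both cycles formed by $w$ and an arc of $C$ are negative. With our switching, this means that the two edges from $w$ to $C$ have opposite signs.

Choose a shortest positive peripheral cycle $C$ and, subject to this, one with the fewest cherries. We claim that it has at most two cherries.

Suppose that $w_1,w_2,w_3$ are cherries. Their six neighbours on $C$ are distinct, and each $w_i$ is a leaf of the connected graph $R$.

We use the following rerouting. The neighbours of two cherries $w,w'$ divide $C$ into four arcs. Suppose that $A,A'$ are opposite arcs, each with an internal 3-vertex. Suppose also that deleting their interiors and adding $w,w'$, with their edges to $C$, produces a single cycle $C'$. Then:

* $C'$ is positive, since it has exactly two negative edges;
* $C'$ is induced, since $C$ is induced and the leaves $w,w'$ of $R$ are nonadjacent;
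* $H-V(C')$ is connected, since $R-w-w'$ is connected and the interiors of $A$ and $A'$ both attach to it.

So $C'$ is a positive peripheral cycle. Writing $|\cdot|$ for length, we have $|C'|=|C|+4-|A|-|A'|$. The choice of $C$ gives
$$|A|+|A'|\le4.\tag{8}$$

Suppose that the neighbours of two of the cherries do not alternate on $C$. Let $A$ and $A'$ be the arcs joining the two neighbours of each. Both have length at least three, by the girth. Both have an internal 3-vertex, since $d\le1$. This contradicts (8).

So the neighbours $p_i,q_i$ of $w_i$ can be labelled to occur in the cyclic order $p_1,p_2,p_3,q_1,q_2,q_3$. Reroute using $w_1,w_3$, the arc from $p_1$ to $p_3$ through $p_2$, and the arc from $q_1$ to $q_3$ through $q_2$. By (8), both arcs have length two. By symmetry, $C$ is the hexagon $p_1p_2p_3q_1q_2q_3$.

The rerouted cycle $C'=p_3q_1w_1p_1q_3w_3$ is also a positive peripheral hexagon. By the choice of $C$, it has three cherries, so each of its vertices is adjacent to one of them. The neighbour of $p_1$ and $p_3$ outside $C'$ is $p_2$, and that of $q_1$ and $q_3$ is $q_2$. Hence $w_1$ and $w_3$ have the same third neighbour. By symmetry, $w_1,w_2,w_3$ have a common neighbour. The ten vertices found so far span a cubic graph, which must be all of $H$. This contradicts $n\ge12$ and proves the claim.

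**(c) The contradiction.** Apply (a) to the cycle chosen in (b). At least two pieces have $g_i=1$ and contain no cherry. We claim that each such piece satisfies
$$s_i+h_i\ge3k_i+2.\tag{9}$$
Since $g_i=1$, we have $s_i+h_i=4k_i-1+2h_i$. So (9) can fail only if $h_i=0$ and $(k_i,s_i)$ is $(1,3)$ or $(2,7)$. Assume that this happens.

If $a_i=0$, then $J_i$ is a subgraph of $H$. It is either a triangle or, by Theorem 5, a graph with seven vertices and at least nine edges. Step 2 and (G) exclude both.

If $a_i>0$, then $r_i=1$ by (6). No vertex of $X_i$ has two edges of $J_i$ to the root. Indeed, these edges would have opposite signs by (P4). The vertex also has a neighbour in $R$, which is connected and has at least four vertices. So it would be a cherry.

Consequently every vertex of $J_i-c$ has degree at least two, except possibly one vertex of degree one. So $J_i-c$ contains a cycle, and $5\le|X_i|\le s_i-1\le6$. By (G),
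$$3|X_i|-1=2|E(J_i-c)|+a_i\le2|X_i|+a_i.$$
Thus $a_i\ge4$ and $s_i\ge9$, a contradiction. This proves (9).

Now sum over all pieces, using (9) for two of them and (7) for the others:
$$4k-4+2d=n+d\ge\sum_i(s_i+h_i)\ge3k+4.$$
So $k+2d\ge8$, contrary to (4). This completes Step 3.

### Step 4. $H$ has no cut of at most three edges with a cycle on each side

Suppose that there is such a cut. Each side has at least five vertices. If $d\ge2$, then $n\le10$ by (4), so both sides induce 5-cycles. This forces $d\ge4$, contrary to (4).

If $d=0$, take the smaller side. If $d=1$, take the side without the 2-vertex. By (4), the chosen side has at most twelve vertices, all of degree three in $H$.

Let $X$ be a minimal subset of this side with $|X|\ge2$ and $|\delta(X)|\le3$. Then $H[X]$ is not a forest, so $|X|\ge5$. We have $|\delta(X)|=3$, since otherwise we could remove from $X$ an end of an edge of $\delta(X)$. As $H$ is bridgeless, each component of $H-X$ sends at least two edges to $X$. So $H-X$ is connected.

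Contract $H-X$ to a vertex $v$, keeping the signs of the edges that meet $X$. This gives a cubic graph $H'$ on $N$ vertices, where $6\le N\le13$. By the minimality of $X$, it is cyclically 4-edge-connected.

If $H'$ were planar, it would have $N/2+2$ faces. The three faces at $v$ would have length at least four, and the others length at least five. Then $3N\ge5(N/2+2)-3$, which gives $N\ge14$. So $H'$ is nonplanar.

By Lemma 8, $H'$ has a positive peripheral cycle avoiding $v$. Since $H-X$ is connected, this cycle is peripheral in $H$, contradicting Step 3.

### Step 5. Identifying $H$

Let $H_0$ be obtained from $H$ by suppressing its 2-vertices. By Step 4, it is a cyclically 4-edge-connected cubic graph. Its peripheral cycles correspond to peripheral cycles of $H$, so they are all negative by Step 3. By Lemma 8, $H_0$ is planar. Its faces are peripheral, and hence negative.

Thus $H$ is a plane graph with $2k$ negative faces and $6k-6+d$ edges. Every face has length at least five, so $k+d\ge6$. Together with (4), this leaves
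$$(k,d)\in\{(5,1),\ (6,0),\ (7,0)\}.$$

Suppose that $(k,d)=(5,1)$. Then every face of $H$ is a pentagon. So $H_0$ has 16 vertices, and its faces are two adjacent quadrilaterals and eight pentagons. The two quadrilaterals form a hexagon $u_1\dots u_6$ with chord $u_2u_5$. For $i\in\{1,3,4,6\}$, let $u_i'$ be the third neighbour of $u_i$. The faces around the hexagon are
$$u_1'u_1u_2u_3u_3',\qquad u_3'u_3u_4u_4'x,\qquad u_4'u_4u_5u_6u_6',\qquad u_6'u_6u_1u_1'y$$
for some vertices $x,y$. The two listed faces containing $u_iu_i'$ include all three edges at $u_i'$. So the set of all $u_i$ and $u_i'$, which has at most ten vertices, has no outside neighbours other than $x,y$. This is impossible in a 3-connected graph on 16 vertices.

Hence $H$ is a 3-connected cubic plane graph of girth at least five on 20 or 24 vertices, with all faces negative. Its dual is a simple plane triangulation of minimum degree five on 12 or 14 vertices. There is exactly one such triangulation of each of these orders [3]. Their duals are the dodecahedron and the 24-vertex fullerene. This proves Theorem 2. ∎

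### Proof of Corollary 3

Passing to a critical subgraph, it suffices to prove $|E(H)|\ge5k$ for a connected critical $H$ with $F(H)=k$. The exceptions in Theorem 2 have 15, 30 or 36 edges and satisfy this inequality. For every other $H$, Theorem 2 gives $|V(H)|\ge\lceil7k/2\rceil$.

If $k\ge3$, then by Theorem 5,
$$|E(H)|=|V(H)|+\beta(H)-1\ge\lceil7k/2\rceil+2k-2\ge5k.$$
If $k=2$ and $\beta(H)\ge4$, then $|E(H)|\ge7+3=10$. If $k=2$ and $\beta(H)=3$, then $H$ is a subdivision of $\Gamma_1$ by Lemma 7. Its four negative faces each have length at least five, so $|E(H)|\ge10$. Finally, if $k=1$, then $H$ contains a negative cycle, which has at least five edges. ∎
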